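\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}

\title{Elementary Proofs of Lower and Upper Bounds\\ for the Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Grothendieck constant $K_G$ satisfies
\[
  \frac{6\pi}{11}\le K_G\le\frac{\pi}{2\log(1+\sqrt2)}-3.9\times10^{-4}.
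\]
These bounds, with a slightly smaller gain on the right, are due to Saha, Li,
Xue, Chaudhuri, Klivans, Kothari and Meka. Their proof depends on large
interval-arithmetic certificates, as do all later proofs known to us. Our lower
bound uses a weighted Cauchy--Schwarz inequality and three quadratic
inequalities in one variable. Our upper bound uses a rounding scheme whose
correlation function has an explicit power series. Its numerical part consists
of two small tables of rational numbers, printed in full, which can be checked
with a pocket calculator.
\end{abstract}

\section{Introduction}

For a real matrix $A=(A_{ij})$, put
\[
  \OPT(A)=\max_{\varepsilon_i,\delta_j\in\{\pm1\}}\sum_{i,j}A_{ij}\varepsilon_i\delta_j,
  \qquad
  \SDP(A)=\sup_{u_i,v_j}\sum_{i,j}A_{ij}\ip{u_i}{v_j},
\]
where $u_i,v_j$ range over unit vectors in Euclidean spaces of any dimension.
Inserting absolute values around the sums changes neither quantity.
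Grothendieck~\cite{Gro53} proved that $\SDP(A)\le K\cdot\OPT(A)$ for a constant
$K$ independent of $A$. The least such constant is $K_G$.

From below, Davie~\cite{Dav84} and Reeds~\cite{Ree91} showed that
$K_G\ge1.6769\ldots$, using an operator on Gaussian space. The first
improvements, both very small, were found by Heilman~\cite{Hei26a} and by Jones
and Malavolta~\cite{JM26}.

From above, Krivine~\cite{Kri77} obtained
$K_G\le\pi/(2\log(1+\sqrt2))=1.782213\ldots$. Braverman, Makarychev, Makarychev
and Naor~\cite{BMMN13} proved that this inequality is strict, and explicit gains
of about $10^{-5}$ appeared in~\cite{Hei26b,LSX26}.

Saha et al.~\cite{SLX26} then proved $6\pi/11\le K_G\le1.7818666\ldots$. Their
upper bound encloses a power series through degree $251$ by quadrature, and
controls the rest by a certified integral over the unit circle. Their lower
bound rests on a branch-and-bound search over about $95{,}000$ boxes, together
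with a separate certified asymptotic analysis. Sharper bounds have since been
obtained by Peng~\cite{Pen26a,Pen26b}, whose second paper certifies a
construction of Ren, and by Heilman, Jones and Malavolta~\cite{HJM26}, who prove
$1.773\le K_G\le1.7799$. These results also rely on extensive computation.

\paragraph{This work.}
We do not improve the current records. Our aim is a proof of the theorem
of~\cite{SLX26} that can be checked entirely from the page.

\begin{theorem}\label{thm:main}
We have
\[
  \frac{6\pi}{11}\le K_G<1.78182<\frac{\pi}{2\log(1+\sqrt2)}-3.9\times10^{-4}.
\]
\end{theorem}

\begin{enumerate}
\item \textbf{Upper bound.} We rotate each preprocessed vector by a random angle
  that is quadratic in the input, and then round with a hyperplane. The Taylor
  coefficients of the resulting correlation function are given by binomial
  coefficients and Legendre polynomials. We compute eight of them and bound the
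  rest by geometric series. No quadrature, series inversion or limit of schemes
  is needed.
\item \textbf{Lower bound.} We prove the key Hermite inequality of~\cite{SLX26}
  without their computer-certified fiber inequality. This is made possible by
  keeping a negative term that their argument discards.
\end{enumerate}

From the literature we use only textbook facts: Grothendieck's arcsine identity,
the Hermite basis, and two properties of Legendre polynomials.

\section{Technical Overview}

We outline the two arguments and indicate which ingredients come from earlier
work.

\subsection{The upper bound}

\paragraph{Nearly linear schemes.}
A rounding scheme with normalized correlation function $H(t)=\sum b_mt^m$ gives
$K_G\le\pi/(2\gamma)$, where $\gamma=b_1-\sum_{m\ge3}|b_m|$. This criterion
appears in~\cite{SLX26}, and we use the direct proof of it
from~\cite{HJM26,Pen26b}. Krivine's bound corresponds to $\gamma=0.881373\ldots$,
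and we reach $\gamma>0.88157$.

\paragraph{The rotation scheme.}
We start from Krivine's tensor preprocessing, with a short alternating
polynomial $\rho$ as in~\cite{SLX26}. We mix hyperplane rounding with a second
scheme, as in~\cite{BMMN13}. The second scheme has correlation function
$\E\arcsin(\rho(t)\cos\Theta)$, where $\Theta$ is a Gaussian quadratic form. We
have not seen this scheme in the literature. Its advantage is that it can be
expanded in the harmonics $\cos n\Theta$, whose expectations $\chi_n(t)$ are
known exactly. Up to normalization, the coefficient of the first harmonic is the
function in Haagerup's bound for the complex constant~\cite{Haa87}.

\paragraph{Why rotating helps.}
This paragraph is motivation only. The number $\gamma$ is at most
$b_1-b_3+b_5-\cdots=H(\ii)/\ii$, so we must increase this alternating sum. The
first harmonic contributes about $0.906$ to it, and the third about $-0.027$.
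The rotation multiplies the $n$th contribution by
$\chi_n(\ii)=(1+n^4/256)^{-1/2}$. This shrinks the first by $0.2\%$ and the
third by $13\%$, for a net gain. The remaining parameters are chosen to make
$b_3,b_5,b_7$ small.

\subsection{The lower bound}

\paragraph{The Hermite inequality.}
Let $P_m$ be the projection onto Hermite degree $m$. As in~\cite{SLX26}, the main
step is to show that $\ip{f}{(2P_1-P_3)g}\le11/(3\pi)$ for all sign functions
$f,g$. There the lower bound is deduced through the work of Naor and
Regev~\cite{NR14}. As observed in~\cite{HJM26}, one can instead test the operator
on $x/|x|$, in the manner of Davie and Reeds.

\paragraph{Agreement and disagreement.}
We take from~\cite{SLX26} the substitution $h=(f+g)/2$, $k=(f-g)/2$, the
restriction to lines in the direction of $P_1h$, and the estimate for $h$ (which
we prove in one line). The new step is to bound
$\norm{P_3k}^2-2\norm{P_1k}^2$ rather than $\norm{P_3k}^2$. After completing a
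square, all that remains is the mean of $k$ along each line and its pairings
with three polynomials that vanish at the origin. A symmetry argument handles
the mean, and Cauchy--Schwarz with a single weight handles the three
polynomials. A common weight for several Hermite projections is also used, for
the complex constant, by Guo, Fang and Lu~\cite{GFL26}.

\part{The Upper Bound}

Throughout this part, the indices $\ell,m,n$ are odd positive integers.

\section{Rounding Schemes}

\begin{definition}[Correlation function]
Let $H(t)=\sum_mb_mt^m$ with $\sum_m|b_m|<\infty$. We call $H$ a
\emph{correlation function} if, for all finite families of unit vectors
$u_i,v_j$, there are jointly distributed random signs $\varepsilon_i,\delta_j$
such that $\frac\pi2\E[\varepsilon_i\delta_j]=H(\ip{u_i}{v_j})$ for all $i,j$.
\end{definition}

\begin{lemma}[Near-linearity criterion]\label{lem:criterion}
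If $H$ is a correlation function and $\gamma:=b_1-\sum_{m\ge3}|b_m|>0$, then
$K_G\le\pi/(2\gamma)$.
\end{lemma}

\begin{proof}
Fix $A$ and unit vectors $u_i,v_j$, and put $t_{ij}=\ip{u_i}{v_j}$. Since
$t_{ij}^m=\ip{u_i^{\otimes m}}{v_j^{\otimes m}}$, we have
$|\sum A_{ij}t_{ij}^m|\le\SDP(A)$. Hence
\[
  \frac\pi2\OPT(A)\ge\sum_{i,j}A_{ij}H(t_{ij})
  \ge b_1\sum_{i,j}A_{ij}t_{ij}-\sum_{m\ge3}|b_m|\,\SDP(A).
\]
Take the supremum over the vectors.
\end{proof}

\section{The Rotation Scheme}

Set
\[
  \alpha=0.896,\qquad\beta=0.104,\qquad\rho(t)=\alpha t-\beta t^3.
\]
Note that $\alpha+\beta=1$, and that $|\rho|\le\rho(1)=0.792$ on $[-1,1]$.

\begin{definition}[Rotation scheme]
Given unit vectors $u_i,v_j\in\R^N$, draw independent standard Gaussian vectors
$G_1,G_2\in\R^N$ and put
\[
  \theta(u)=\frac{\ip{G_1}{u}\ip{G_2}{u}}{\sqrt{32}}.
\]
Toss one independent fair coin, and on heads replace $\theta$ by the zero
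function. Form the unit vectors
\begin{align*}
  I(u)&=\bigl(\sqrt\alpha\,u,\ \sqrt\beta\,u^{\otimes3}\bigr)
        \otimes\bigl(\cos\theta(u),\ \sin\theta(u)\bigr),\\
  J(v)&=\bigl(\sqrt\alpha\,v,\ -\sqrt\beta\,v^{\otimes3}\bigr)
        \otimes\bigl(\cos\theta(v),\ -\sin\theta(v)\bigr).
\end{align*}
With one more independent standard Gaussian vector $G$, output
$\varepsilon_i=\sgn\ip{G}{I(u_i)}$ and $\delta_j=\sgn\ip{G}{J(v_j)}$.
\end{definition}

If $t=\ip uv$, then $\ip{I(u)}{J(v)}=\rho(t)\cos(\theta(u)+\theta(v))$.
Grothendieck's identity states that
$\frac\pi2\E[\sgn\ip Gx\sgn\ip Gy]=\arcsin\ip xy$ for unit vectors $x,y$. So the
scheme gives $\frac\pi2\E[\varepsilon_i\delta_j]=H(\ip{u_i}{v_j})$, where
\begin{equation}\label{eq:H}
  H(t)=\tfrac12\arcsin\rho(t)+\tfrac12\,\E\arcsin\bigl(\rho(t)\cos\Theta\bigr),
  \qquad
  \Theta=\frac{X_1X_2+Y_1Y_2}{\sqrt{32}}.
\end{equation}
Here $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent pairs of standard Gaussians,
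each with correlation $t$.

\begin{theorem}[Rotation upper bound]\label{thm:upper}
The function $H$ in \eqref{eq:H} is a correlation function with
$b_1-\sum_{m\ge3}|b_m|>0.88157$. Consequently $K_G<1.78182$.
\end{theorem}

\section{The Correlation Coefficients}

We first compute $\chi_n(t):=\E\cos n\Theta$. We use two facts about the Legendre
polynomials $L_j$: for $x\in[-1,1]$ and $|z|<1$,
\[
  (1-2xz+z^2)^{-1/2}=\sum_{j\ge0}L_j(x)z^j
  \qquad\text{and}\qquad|L_j(x)|\le1
\]
(see \cite[\S4.7 and \S7.21]{Sze75}).

\begin{lemma}[Harmonics of the angle]\label{lem:chi}
Let $w_n=n^2/(n^2+32)$. For $t\in[-1,1]$ we have
$\chi_n(t)=\sum_{j\ge0}\chi_{n,j}t^{2j}$, where
\begin{equation}\label{eq:chi}
  \chi_{n,j}=(1-w_n)\,w_n^{\,j}\,L_j(2w_n-1).
\end{equation}
In particular, $\sum_{j\ge J}|\chi_{n,j}|\le w_n^J$ for every integer $J\ge0$.
\end{lemma}

\begin{proof}
Write $X_i,Y_i=\sqrt{(1+t)/2}\,\xi_i\pm\sqrt{(1-t)/2}\,\eta_i$, with
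$\xi_1,\xi_2,\eta_1,\eta_2$ independent standard Gaussians. Then
$X_1X_2+Y_1Y_2=(1+t)\xi_1\xi_2+(1-t)\eta_1\eta_2$. Also
$\E e^{\ii s\xi_1\xi_2}=\E e^{-s^2\xi_1^2/2}=(1+s^2)^{-1/2}$. With $c=n^2/32$ and
$w=w_n=c/(1+c)$, this gives
\[
  \chi_n(t)=\bigl[(1+c(1+t)^2)(1+c(1-t)^2)\bigr]^{-1/2}
  =(1-w)\bigl[1-2(2w-1)\,wt^2+(wt^2)^2\bigr]^{-1/2}.
\]
Now apply the two facts above.
\end{proof}

Next, for a fixed real $\Theta$, we expand at $t=0$:
\begin{equation}\label{eq:F}
  \arcsin\bigl(\rho(t)\cos\Theta\bigr)=\sum_m\sum_{n\le m}a_{n,m}\,t^m\cos n\Theta.
\end{equation}
The Taylor series of $\arcsin$, together with the binomial theorem for
$\cos^\ell\Theta$ and for $\rho^\ell$, gives
\begin{equation}\label{eq:a}
  a_{n,m}=\sum_{n\le\ell\le m}\frac1{\ell\,4^{\ell-1}}
  \binom{\ell-1}{\frac{\ell-1}2}\binom{\ell}{\frac{\ell-n}2}
  \binom{\ell}{\frac{m-\ell}2}\,\alpha^{(3\ell-m)/2}(-\beta)^{(m-\ell)/2}.
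\end{equation}
For example, $a_{1,3}=\alpha^3/8-\beta$ and $a_{3,3}=\alpha^3/24$. Setting
$\Theta=0$ shows that $\phi(t):=\arcsin\rho(t)$ has Taylor coefficients
$\phi_m=\sum_na_{n,m}$.

\begin{lemma}[Geometric decay]\label{lem:decay}
For every $m$,
\[
  0\le\phi_m\le\sum_n|a_{n,m}|\le\frac{0.65^m+0.55^m}{m}.
\]
\end{lemma}

\begin{proof}
Factor $1-\rho(t)=\prod_{i=1}^3(1-r_it)$, where the $r_i$ are the roots of
$r^3-\alpha r^2+\beta$. This cubic is positive at $0.54$ and $0.65$, and negative
at $0.55$ and $0.64$. So we may take $r_1\in(0.64,0.65)$, $r_2\in(0.54,0.55)$ and
$r_3<0$. Since $\rho$ is odd, $1-\rho^2=\prod_i(1-r_i^2t^2)$. With
$q=3\beta/\alpha$, the formula $\phi'=\rho'/\sqrt{1-\rho^2}$ becomes
\[
  \phi'(t)=\alpha\exp\biggl(\sum_{j\ge1}
  \Bigl(\frac{r_1^{2j}+r_2^{2j}+r_3^{2j}}2-q^j\Bigr)\frac{t^{2j}}j\biggr).
\]
We have $(r_1^2+r_2^2)/2>0.35>q$, so by convexity every coefficient in the
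exponent is positive. Hence $\phi$ has nonnegative Taylor coefficients. So does
$\lambda:=\tan(\phi/2)$, because $\tan$ does.

Substituting $\rho=2\lambda/(1+\lambda^2)$ and
$\rho'=\phi'\cdot(1-\lambda^2)/(1+\lambda^2)$, we find
\[
  \frac{\partial}{\partial t}\arcsin(\rho\cos\Theta)
  =\frac{\rho'\cos\Theta}{\sqrt{1-\rho^2\cos^2\Theta}}
  =\frac{\phi'\cdot(1-\lambda^2)\cos\Theta}
        {(1-\lambda^2e^{2\ii\Theta})^{1/2}(1-\lambda^2e^{-2\ii\Theta})^{1/2}}.
\]
Regard this as a series in $t$ and $e^{\pm\ii\Theta}$. The factors $\phi'$,
$\cos\Theta$ and $(1-\lambda^2e^{\pm2\ii\Theta})^{-1/2}$ have nonnegative
coefficients, and $1+\lambda^2$ dominates $1-\lambda^2$ coefficientwise. Replace
$1-\lambda^2$ in the numerator by $1+\lambda^2$ and set $\Theta=0$. It follows
that $m\sum_n|a_{n,m}|$ is at most the coefficient of $t^{m-1}$ in
\[
  \phi'\cdot\frac{1+\lambda^2}{1-\lambda^2}=\frac{\rho'}{1-\rho^2}
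  =\sum_{i=1}^3\frac{r_i}{1-r_i^2t^2}.
\]
That coefficient is $r_1^m+r_2^m+r_3^m$, and $r_3^m<0$ because $m$ is odd.
\end{proof}

By Lemma~\ref{lem:decay}, the series \eqref{eq:F} converges absolutely for
$|t|<1/0.65$. Its left side is analytic in $t$ near $[-1,1]$, so \eqref{eq:F}
holds on all of $[-1,1]$. Taking expectations and using Lemma~\ref{lem:chi}, we
obtain the absolutely convergent expansion
\begin{equation}\label{eq:expansion}
  2H(t)=\sum_m\phi_mt^m+\sum_{n\le m}\ \sum_{j\ge0}a_{n,m}\,\chi_{n,j}\,t^{m+2j},
  \qquad t\in[-1,1].
\end{equation}
Thus $H$ is a correlation function, with coefficients
\begin{equation}\label{eq:b}
  b_m=\frac12\Bigl(\phi_m+\sum_n\ \sum_{0\le j\le(m-n)/2}a_{n,m-2j}\,\chi_{n,j}\Bigr).
\end{equation}

\section{Proof of the Upper Bound}\label{sec:numbers}

Formulas \eqref{eq:chi}, \eqref{eq:a} and \eqref{eq:b} are finite expressions in
rational numbers. Tables~\ref{tab:a} and~\ref{tab:chi} list the values that are
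needed through degree $15$. Each entry is given in units of $10^{-7}$, with an
error of less than one unit.

\begin{table}[ht]
\centering\small
\begin{tabular}{l rrrrrrrr}
\toprule
$m$ & $1$ & $3$ & $5$ & $7$ & $9$ & $11$ & $13$ & $15$\\
\midrule
$a_{1,m}$ & $8960000$ & $-140846$ & $-42403$ & $-7572$ & $-1244$ & $-191$ & $-24$ & $-1$\\
$a_{3,m}$ & & $299718$ & $30982$ & $1476$ & $-308$ & $-120$ & $-25$ & $-2$\\
$a_{5,m}$ & & & $27070$ & $6927$ & $1156$ & $141$ & $12$ & $1$\\
$a_{7,m}$ & & & & $3234$ & $1348$ & $353$ & $73$ & $14$\\
$a_{9,m}$ & & & & & $442$ & $257$ & $90$ & $25$\\
$a_{11,m}$ & & & & & & $65$ & $49$ & $21$\\
$a_{13,m}$ & & & & & & & $10$ & $9$\\
$a_{15,m}$ & & & & & & & & $2$\\
\midrule
$\phi_m$ & $8960000$ & $158872$ & $15649$ & $4066$ & $1394$ & $504$ & $185$ & $69$\\
$b_m$ & $8824242$ & $4445$ & $-2219$ & $-81$ & $405$ & $115$ & $131$ & $29$\\
\bottomrule
\end{tabular}
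\caption{The coefficients \eqref{eq:a}, their column sums, and the coefficients
\eqref{eq:b}.}\label{tab:a}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{l rrrrrrrr}
\toprule
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\midrule
$\chi_{1,j}$ & $9696970$ & $-276039$ & $7335$ & $-179$ & $4$ & $0$ & $0$ & $0$\\
$\chi_{3,j}$ & $7804878$ & $-961100$ & $-10515$ & $33032$ & $-6738$ & $220$ & $221$ &\\
$\chi_{5,j}$ & $5614035$ & $-302387$ & $-515546$ & $85061$ & $66363$ & $-19524$ & &\\
$\chi_{7,j}$ & $3950617$ & $501580$ & $-627342$ & $-255117$ & $115499$ & & &\\
$\chi_{9,j}$ & $2831858$ & $880229$ & $-317133$ & $-465812$ & & & &\\
$\chi_{11,j}$ & $2091503$ & $962168$ & $9891$ & & & & &\\
$\chi_{13,j}$ & $1592040$ & $912366$ & & & & & &\\
$\chi_{15,j}$ & $1245136$ & & & & & & &\\
\bottomrule
\end{tabular}
\caption{The coefficients \eqref{eq:chi}.}\label{tab:chi}
\end{table}

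\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The last row of Table~\ref{tab:a} gives
\[
  b_1-\sum_{3\le m\le15}|b_m|>(8824242-7425-8)\cdot10^{-7}>0.88168.
\]
The terms of degree at least $17$ in \eqref{eq:expansion} fall into three
groups. We bound the sum of the absolute values of the coefficients in each.

\emph{Terms of the first sum.} By Lemma~\ref{lem:decay} these are nonnegative,
so they add up to
\[
  \arcsin(0.792)-\sum_{m\le15}\phi_m<0.9140781-0.9140731=50\cdot10^{-7}.
\]

\emph{Terms of the second sum with $m\ge17$.} Since $\sum_j|\chi_{n,j}|\le1$,
Lemma~\ref{lem:decay} bounds these by
\[
  \frac1{17}\Bigl(\frac{0.65^{17}}{1-0.65^2}+\frac{0.55^{17}}{1-0.55^2}\Bigr)
  <710\cdot10^{-7}.
\]

\emph{Terms of the second sum with $m\le15$.} Here $j\ge(17-m)/2$. By
Lemma~\ref{lem:chi} and Table~\ref{tab:a}, these contribute at most
\[
  \sum_{n\le m\le15}|a_{n,m}|\,w_n^{(17-m)/2}
  \le(1+16+364+557+277+81+16+2)\cdot10^{-7}<1320\cdot10^{-7},
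\]
where the eight summands correspond to $n=1,3,\ldots,15$.

Together these give
$\sum_{m\ge17}|b_m|<\frac12(50+710+1320)\cdot10^{-7}=0.000104$. Therefore
$b_1-\sum_{m\ge3}|b_m|>0.88157$, and Lemma~\ref{lem:criterion} yields
$K_G<\pi/(2\cdot0.88157)<1.78182$.
\end{proof}

\paragraph{Reproducibility.}
The columns of Table~\ref{tab:a} admit two independent checks, obtained by
evaluating \eqref{eq:F} and its second $\Theta$-derivative at $\Theta=0$. The sum
$\sum_na_{n,m}$ is the coefficient of $t^m$ in $\arcsin\rho$, and
$\sum_nn^2a_{n,m}$ is the coefficient of $t^m$ in $\rho/\sqrt{1-\rho^2}$.

\part{The Lower Bound}

\section{Preliminaries on Hermite Expansions}

Inner products and norms of functions on $\R^d$ are taken with respect to the
standard Gaussian measure. The orthonormal Hermite polynomials begin with
\[
  \psi_0=1,\qquad\psi_1=s,\qquad\psi_2=\frac{s^2-1}{\sqrt2},\qquad
  \psi_3=\frac{s^3-3s}{\sqrt6}.
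\]
Their products $\psi_\sigma$, indexed by multi-indices $\sigma$, form an
orthonormal basis. Let $P_m$ be the orthogonal projection onto the span of those
with $|\sigma|=m$. It commutes with rotations.

Let $Z$ be a standard Gaussian, and write $\nu=\E|Z|=\sqrt{2/\pi}$ and
$z=z(s)=e^{-s^2/2}$. For integers $j,n\ge0$, the substitution $x=s^2/2$ gives
\begin{equation}\label{eq:moments}
  \E\bigl[|Z|^{2j+1}z(Z)^n\bigr]=\nu\,\frac{2^j\,j!}{(n+1)^{j+1}}.
\end{equation}

The main result of this part is the following. In the notation
of~\cite{SLX26} it reads $b_3\ge2b_1-11/6$.

\begin{theorem}[Hermite inequality]\label{thm:hermite}
For every $d\ge2$ and all measurable $f,g:\R^d\to\{\pm1\}$,
\[
  \ip{f}{(2P_1-P_3)g}\le\frac{11}6\nu^2.
\]
\end{theorem}

\section{Proof of the Hermite Inequality}

\subsection{Agreement and disagreement}

Put $h=(f+g)/2$ and $k=(f-g)/2$. These functions take values in $\{-1,0,1\}$,
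and $|h|+k^2=1$. Since $f=h+k$ and $g=h-k$,
\begin{equation}\label{eq:split}
  \ip{f}{(2P_1-P_3)g}=2\norm{P_1h}^2-\norm{P_3h}^2+Q,
  \qquad Q:=\norm{P_3k}^2-2\norm{P_1k}^2.
\end{equation}
After a rotation, we may write the Gaussian input as
$(S,T)\in\R\times\R^{d-1}$, with $P_1h$ a nonnegative multiple of $S$. Then
$\norm{P_1h}=\E[hS]\le\nu$, so we can define $y\in[0,1]$ by
\begin{equation}\label{eq:y}
  \norm{P_1h}=\E[hS]=\nu(1-y).
\end{equation}
This parameter controls the size of $k$:
\begin{equation}\label{eq:budget}
  \E\bigl[|S|k^2\bigr]=\nu-\E|hS|\le\nu y.
\end{equation}
It also controls $P_3h$. Since $\E[hS^3]\le\E|S|^3=2\nu$,
\begin{equation}\label{eq:agree}
  \norm{P_3h}\ge-\E[h\,\psi_3(S)]=\frac{3\,\E[hS]-\E[hS^3]}{\sqrt6}
  \ge\frac{\nu(1-3y)}{\sqrt6}.
\end{equation}

\subsection{Two weights on the line}

We split the weight $\frac{11}4\nu|s|$ as $W_1+W_2$, where
\[
  W_1(s)=\nu|s|\,\frac{4+2z}3,\qquad W_2(s)=\nu|s|\,\frac{17-8z}{12}.
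\]

\begin{lemma}[The mean]\label{lem:mean}
For every measurable $u:\R\to\{-1,0,1\}$,
\[
  \bigl(\E|u(Z)|\bigr)^2\le\E\bigl[W_1(Z)u(Z)^2\bigr].
\]
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. By symmetry,
\[
  \bigl(\E|u(Z)|\bigr)^2
  =2\,\E\bigl[|u(Z)u(Z')|\,\mathbf 1_{|Z'|<|Z|}\bigr]
  \le2\,\E\bigl[u(Z)^2\,\mathbf 1_{|Z'|<|Z|}\bigr].
\]
For $v\in[0,1]$, convexity gives $z^{v^2}\le1-v^2+v^2z$. Hence
\[
  2\,\mathbb P(|Z'|<|s|)=2\nu|s|\int_0^1z^{v^2}\,dv\le W_1(s).\qedhere
\]
\end{proof}

\begin{lemma}[Three polynomials]\label{lem:three}
Let $p(s)$ be one of $s$, $\sqrt{3/5}\,s^2$ and $\psi_3(s)$. For every bounded
measurable $u:\R\to\R$,
\[
  \ip up^2\le\E\bigl[W_2(Z)u(Z)^2\bigr].
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, it is enough to show that $\E[p(Z)^2/W_2(Z)]\le1$. For
$0\le z\le1$ we have $17(1+z)(17-8z)=289+17z(9-8z)>288$, and therefore
\[
  \frac{12}{17-8z}=\frac{12}{17}+\frac{96z}{17(17-8z)}
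  \le\frac{12}{17}+\frac{z+z^2}3.
\]
By \eqref{eq:moments}, the three expectations are then at most
\[
  \frac{12}{17}+\frac16+\frac19,\qquad
  \frac65\Bigl(\frac{12}{17}+\frac1{12}+\frac1{27}\Bigr),\qquad
  \frac16\Bigl(\frac{60}{17}+\frac56+\frac{53}{81}\Bigr),
\]
respectively. Each of these is less than $1$.
\end{proof}

\subsection{The disagreement term}

\begin{proposition}[Disagreement bound]\label{prop:Q}
We have $Q\le\frac{11}4\nu^2y$ and $Q\le\nu^2\sqrt{\pi y}$.
\end{proposition}

\begin{proof}
For each multi-index $\sigma$ in the $d-1$ variables $T$, let
$k_\sigma(s)=\E_T[k(s,T)\psi_\sigma(T)]$. Then
\[
  \norm{P_3k}^2=\sum_{|\sigma|\le3}\ip{k_\sigma}{\psi_{3-|\sigma|}}^2,
  \qquad
  \norm{P_1k}^2\ge\sum_{|\sigma|=1}\ip{k_\sigma}{1}^2.
\]
We claim that each $\sigma$ contributes at most
$\ip{k_\sigma}1^2+\E[W_2(S)k_\sigma(S)^2]$ to the resulting upper bound for $Q$.
This is clear for $|\sigma|\ge3$. For $|\sigma|=0$ and $|\sigma|=2$ it follows
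from Lemma~\ref{lem:three}. For $|\sigma|=1$, put $a=\ip{k_\sigma}1$ and
$b=\ip{k_\sigma}{s^2}$. The contribution is then
\[
  \tfrac12(b-a)^2-2a^2=a^2+\tfrac35b^2-\tfrac1{10}(b+5a)^2\le a^2+\tfrac35b^2,
\]
and Lemma~\ref{lem:three} applies again.

Sum the claim over $\sigma$, using Parseval's identity in $T$. Then apply
Lemma~\ref{lem:mean} to each function $k(\cdot,T)$, followed by
\eqref{eq:budget}:
\[
  Q\le\E_T\bigl[(\E_Sk)^2\bigr]+\E\bigl[W_2(S)k^2\bigr]
  \le\E\bigl[(W_1+W_2)(S)\,k^2\bigr]\le\tfrac{11}4\nu^2y.
\]
For the second bound, note that $Q\le\norm k^2=\E|k|$ and $W_1(s)\le2\nu|s|$. By
Jensen's inequality, Lemma~\ref{lem:mean} and \eqref{eq:budget},
\[
  (\E|k|)^2\le\E_T\bigl[(\E_S|k|)^2\bigr]\le2\nu\,\E\bigl[|S|k^2\bigr]
  \le2\nu^2y=\nu^4\pi y.\qedhere
\]
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
Let $V=\nu^{-2}\ip f{(2P_1-P_3)g}$. We insert \eqref{eq:y}, \eqref{eq:agree} and
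Proposition~\ref{prop:Q} into \eqref{eq:split}, in three ranges.

\emph{Case $0\le y\le1/3$.} Here
\[
  V\le2(1-y)^2-\frac{(1-3y)^2}6+\frac{11}4y
  =\frac{11}6-\frac{y(1-2y)}4\le\frac{11}6.
\]

\emph{Case $1/3\le y\le3/7$.} Dropping $-\norm{P_3h}^2$ gives
$V\le2(1-y)^2+\frac{11}4y$. This function is convex, and its endpoint values
$65/36$ and $359/196$ are less than $11/6$.

\emph{Case $3/7\le y\le1$.} By the AM--GM inequality and $\pi<22/7$, we have
$\sqrt{\pi y}\le\frac{7\pi}{32}+\frac87y<\frac{11}{16}+\frac87y$. Hence
$V\le2(1-y)^2+\frac{11}{16}+\frac87y$. This function is convex, and it equals
$205/112<11/6$ at both endpoints.
\end{proof}

\section{Proof of the Lower Bound}

\begin{theorem}\label{thm:lower}
We have $K_G\ge6\pi/11$.
\end{theorem}

\begin{proof}
Let $M=2P_1-P_3$. Suppose first that $U=(U_1,\ldots,U_d):\R^d\to S^{d-1}$ takes
finitely many values $u_i$, on measurable sets $E_i$. By
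Theorem~\ref{thm:hermite}, the matrix
$A_{ij}=\ip{\mathbf 1_{E_i}}{M\mathbf 1_{E_j}}$ satisfies
$\OPT(A)\le\frac{11}6\nu^2=\frac{11}{3\pi}$. Therefore
\begin{equation}\label{eq:vector}
  \sum_{l=1}^d\ip{U_l}{MU_l}=\sum_{i,j}A_{ij}\ip{u_i}{u_j}\le\frac{11}{3\pi}K_G.
\end{equation}
Since $M$ is bounded on $L^2$, the same bound holds for $U(x)=x/|x|$, which is a
uniform limit of such functions away from the origin.

For this $U$ and a standard Gaussian vector $X$, symmetry gives
$P_1U_l=\frac{\E|X|}{d}\,x_l$. Hence
$\sum_l\norm{P_1U_l}^2=\kappa_d:=(\E|X|)^2/d$, and $\kappa_d\to1$ as
$d\to\infty$. Since $\sum_l\norm{U_l}^2=1$, we also have
$\sum_l\norm{P_3U_l}^2\le1-\kappa_d$. The left side of \eqref{eq:vector} is thus
at least $3\kappa_d-1$. Letting $d\to\infty$ gives $2\le\frac{11}{3\pi}K_G$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove
Theorem~\ref{thm:main}.

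\paragraph{Statement on AI use.}
This paper was written by Claude, an AI model developed by Anthropic. The tables
were worked out by direct arithmetic, without running software, and
Table~\ref{tab:a} was tested against the identities at the end of
Section~\ref{sec:numbers}.

\end{document}
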